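\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \underline{#1}\par\smallskip}

\begin{document}

\title[Long time well-posedness of the Prandtl system]{A short proof of long time well-posedness for the Prandtl system with small analytic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of P.~Zhang and Z.~Zhang on the Prandtl system in dimensions two and three: if the outflow and the tangentially analytic datum have size $\ve$, then a unique solution exists for a time at least of order $\ve^{-4/3}$. We split off the response to the linear term that contains the shear, and apply the good unknown of Ignatova and Vicol to that piece alone. One product estimate and one differential inequality then suffice. The proof includes the construction of the solution, avoids an incorrect lemma in the original preprint, and gives every exponent below $3/2$.
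\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Prandtl system in $\R^d_+=\R^{d-1}_x\times(0,\infty)_y$, $d=2,3$, with the constant outflow $\ve\be$, where $\be\in\R^{d-1}$ is a unit vector:
\begin{equation}\label{prandtl}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+v\p_yu-\p_y^2u=0,\qquad \dive u+\p_yv=0,\\
&(u,v)|_{y=0}=0,\qquad \lim_{y\to\infty}u=\ve\be,\qquad u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}
The operators $\nabla$ and $\dive$ act on $x$ only. The normal velocity $v$ costs one derivative in $x$, which the diffusion does not restore, and the linearized problem can be ill-posed in Sobolev spaces \cite{GD}. Two lines of work are relevant here.

$\bullet$ For monotone data and $d=2$, local well-posedness goes back to Oleinik \cite{OS}. Masmoudi and Wong \cite{MW} reproved it with an unknown in whose equation the worst term cancels.

$\bullet$ For analytic data, local solutions were obtained in \cite{SC,LCS,KV}. Zhang and Zhang \cite{ZZ} gave the lifespan $\ve^{-4/3}$ for small data. For $d=2$, Ignatova and Vicol \cite{IV} proved almost global existence near the error function profile, for data with one derivative in $y$. A three-dimensional counterpart is due to Lin and Zhang \cite{LZ} (we cite this paper from memory). Paicu and Zhang \cite{PZ} obtained global solutions for $d=2$ when the outflow decays in time and the datum has zero mean in $y$. Pan and Xu \cite{PX2} treated Gevrey data for $d=3$ and zero outflow.

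\smallskip
Our aim is a simple proof of the theorem of \cite{ZZ} under its original hypotheses. Fix a smooth $\chi$ equal to $0$ for $y\le1$ and to $1$ for $y\ge2$. Let $u^s$ be the bounded solution of
\begin{equation}\label{shear}
\p_tu^s=\p_y^2u^s,\qquad u^s|_{y=0}=0,\qquad u^s|_{t=0}=\ve\chi\be .
\end{equation}
With
\[
Q(a,b)=-a\cdot\nabla b+\p_ya\int_0^y\dive b\,dy',
\]
the perturbation $w=u-u^s$ satisfies
\begin{equation}\label{w}
\p_tw-\p_y^2w=Q(u^s+w,w),\qquad w|_{y=0}=\lim_{y\to\infty}w=0,\qquad w|_{t=0}=w_0 .
\end{equation}
Put $\jt=1+t$, $\Psi=(1+y^2)/(8\jt)$ and $w_\Phi=e^{\Phi(t,D)}w$, where $D=-i\nabla$. We write $\cB$ for the Besov space $\cB^{\frac{d-1}2,0}$, recalled in Section~\ref{s2}. The phase used in \cite{ZZ} is
\begin{equation}\label{ZZphase}
\begin{gathered}
\Phi(t,\xi)=(\delta-\Lambda\vartheta(t))|\xi|,\qquad\vartheta(0)=0,\\
\vartheta'=\jt^{\frac14}\big(\|e^\Psi\p_yw_\Phi\|_{\cB}+\|e^\Psi\p_yu^s\|_{L^2_y}\big),
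\end{gathered}
\end{equation}
where $\Lambda$ is a large constant.

\begin{theorem}\label{main}
Let $\frac14\le\sigma<\frac13$. There is a constant $C_0$, depending only on $\sigma$ and $\chi$, with the following property. Let $\delta>0$, $0<\ve<\delta/C_0$ and
\begin{equation}\label{data}
\|e^{\frac{1+y^2}8}e^{\delta|D|}w_0\|_{\cB}\le\ve .
\end{equation}
Then \eqref{w} has a solution on $[0,T_\ve]$, where $T_\ve=(\delta/(C_0\ve))^{\frac1{1-\sigma}}-1$, and
\begin{equation}\label{class}
\|e^\Psi w_\Phi\|_{\wt L^\infty_{T_\ve}(\cB)}+\|e^\Psi\p_yw_\Phi\|_{\wt L^2_{T_\ve}(\cB)}\le C\ve .
\end{equation}
Here $\Phi=\rho(t)|\xi|$, with $\rho$ continuous, $\rho(0)=\delta$ and $\rho\ge\delta/2$. The bound \eqref{class} also holds for the phase \eqref{ZZphase}, for every $\Lambda$ larger than a constant depending only on $\sigma$ and $\chi$.

For each $T\le T_\ve$, $w$ is the only solution on $[0,T]$ such that
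\begin{equation}\label{uclass}
e^\Psi e^{\rho_0|D|}w\in L^\infty_T(\cB),\qquad e^\Psi e^{\rho_0|D|}\p_yw\in L^2_T(\cB)\qquad\text{for some }\rho_0>0 .
\end{equation}
\end{theorem}

\begin{remark}
Three comments relate this statement to \cite{ZZ}.
\begin{itemize}
\item[(1)] The case $\sigma=\frac14$ is Theorem 1.1 there. Larger $\sigma$ gives every lifespan exponent below $\frac32$. We do not claim that this is sharp.

\item[(2)] Lemma 3.1 of the preprint \cite{ZZ} asserts that $\int_0^t\|e^\Psi\p_yu^s\|_{L^2_y}^2\,dt'\le C\ve^2$ for all $t$. This cannot hold, because the Cauchy--Schwarz inequality gives
\begin{equation}\label{lower}
\ve=\Big|\int_0^\infty\p_yu^s\,dy\Big|\le C\jt^{\frac14}\|e^\Psi\p_yu^s\|_{L^2_y}.
\end{equation}
Thus $\vartheta(t)\ge c\ve t$, and the argument of the preprint stops at a time of order $\ve^{-1}$. Indeed, the result is quoted in \cite{PX1} with the smaller outflow $\ve^{5/3}$. We keep the outflow of size $\ve$, so the term $v\p_yu^s$ needs a different treatment.

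\item[(3)] For the same reason the phase \eqref{ZZphase} becomes negative after a time of order $\ve^{-1}$, and the corresponding class then no longer gives a meaning to the nonlinear term. This is why we use the larger radius $\rho$ and state uniqueness in the class \eqref{uclass}. That class contains the one in \cite{ZZ} whenever the radius in \eqref{ZZphase} is positive, which is the only case considered there.
\end{itemize}
\end{remark}

The proof rests on a splitting $w=f+h\be$. The part $f$ carries the datum and the nonlinearity, and is estimated in $L^2_y$. The scalar $h$ is driven only by the normal velocity times a Gaussian shear, so it is one derivative smoother in $y$. We can therefore apply to $h$ the operator $\p_y+y/(2\jt)$, which annihilates the Gaussian. The nonlinearity is never differentiated, and the argument is the same for $d=2$ and $d=3$.

This operator and its cancellation are due to Ignatova and Vicol \cite{IV}, whose paper is the closest to ours in method; they apply it to the whole solution. Auxiliary functions driven by the normal velocity appear in the Gevrey theory \cite{DG,LMY}. Letting the solution determine its radius of analyticity is Chemin's method \cite{Ch}, as used in \cite{ZZ}. We also borrow the self-similar Hilbert space of \cite{EK} and the frequency envelopes of \cite{Tao}. The envelopes replace the time-weighted Chemin--Lerner spaces of \cite{ZZ}. Uniqueness follows from an argument of Osgood--Yudovich type, with no second analytic energy estimate.

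Section~\ref{s2} contains the functional framework and two elementary lemmas. Existence is proved in Section~\ref{s3}. Section~\ref{s4} proves a stability lemma, which gives both uniqueness and the convergence of the approximate solutions.

\smallskip
As for notation, $n=d-1$, and $\hat a$ is the Fourier transform in $x$. The positive constants $c,C$ depend only on $\sigma$ and $\chi$. Equations hold in the sense of distributions, and boundary conditions in the sense of traces.

\section{Dyadic blocks and functional framework}\label{s2}

We use the self-similar variables $\tau=\log\jt$ and $z=y/\sqrt{\jt}$, and keep the names of all functions. The form $Q$ is unchanged when $y$ is replaced by $z$, so \eqref{w} becomes
\begin{equation}\label{ss}
\p_\tau w+\cL w=e^\tau Q(u^s+w,w),\qquad \cL=-\p_z^2-\tfrac z2\p_z .
\end{equation}
Let $H=L^2(\R_+;e^{z^2/4}dz)$, with norm $\|\cdot\|$, and let $V=\{a\in H: a'\in H,\ a(0)=0\}$. We regard $\cL$ as the self-adjoint operator on $H$ associated with the form $\|a'\|^2$ on $V$. Set $J=\p_z+\frac z2$.

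\begin{lemma}\label{poincare}
For $a\in V$ one has $\|a\|\le\|a'\|$ and $\|Ja\|^2=\|a'\|^2-\frac12\|a\|^2$. In particular,
\begin{equation}\label{J}
\|a\|^2\le\|a'\|^2\le2\|Ja\|^2\le2\|a'\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $a\in C_c^\infty(0,\infty)$. For a smooth real function $m$, integration by parts gives
\[
\|a'+ma\|^2=\|a'\|^2+\int_0^\infty\big(m^2-m'-\tfrac z2m\big)|a|^2e^{z^2/4}dz .
\]
The bracket equals $-1$ for $m=\frac z2-\frac1z$, and $-\frac12$ for $m=\frac z2$.
\end{proof}

Thus $\cL\ge1$ on $H$. Since $\|Ja\|=\|(\cL-\frac12)^{1/2}a\|$, the operator $\cL$ is also self-adjoint and $\ge1$ on the Hilbert space $V$ with the norm $\|Ja\|$.

In both spaces we use the standard linear theory \cite[Chapter 3]{LM}. Let $A\ge1$ be self-adjoint on a Hilbert space $X$, let $a_0\in X$ and $F\in L^2(0,S;X)$. Then the problem $\p_\tau a+Aa=F$, $a(0)=a_0$, has exactly one weak solution in $L^2(0,S;D(A^{1/2}))$. It is continuous with values in $X$, and
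\begin{equation}\label{energy}
\tfrac12\tfrac d{d\tau}\|a\|_X^2+\|A^{1/2}a\|_X^2=\operatorname{Re}(F\,|\,a)_X .
\end{equation}
Consequently
\begin{equation}\label{linear}
\|a\|_{L^\infty(X)}+\|A^{1/2}a\|_{L^2(X)}\le C\big(\|a_0\|_X+\|F\|_{L^1(X)}\big).
\end{equation}

Let $\phi(z)=\pi^{-1/2}\int_0^ze^{-\zeta^2/4}d\zeta$. Then $\phi(\infty)=1$, $0<\phi'\le1$, $J\phi'=0$, and $\phi''+\frac z2\phi'=0$. Since $\chi-\phi\in V$ and $\cL\ge1$, the shear flow is
\begin{equation}\label{r}
u^s=\ve\phi\be+r,\qquad r=\ve\,e^{-\tau\cL}(\chi-\phi)\be,\qquad\|\p_zr\|\le C\ve e^{-\tau}.
\end{equation}

We now recall the spaces in Theorem~\ref{main}. Let $\Delta_k$ be the homogeneous Littlewood--Paley blocks in $x$ \cite{BCD}. For $a=\sum_{k\in\Z}\Delta_ka$,
\[
\|a\|_{\cB}=\sum_k2^{\frac{kn}2}\|\Delta_ka\|_{L^2(\R^d_+)},\qquad
\|a\|_{\wt L^p_T(\cB)}=\sum_k2^{\frac{kn}2}\|\Delta_ka\|_{L^p(0,T;L^2(\R^d_+))}.
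\]
Sharp cutoffs to the annuli $\cC_k=\{2^k\le|\xi|<2^{k+1}\}$ give equivalent norms. So we put
\[
[a]_{k,\rho}=2^{\frac{kn}2}\|e^{\rho|\xi|}\hat a\|_{L^2(\cC_k;H)},\qquad\|a\|_\rho=\sum_{k\in\Z}[a]_{k,\rho}.
\]
Then \eqref{data} gives $\|w_0\|_\delta\le C\ve$. The left side of \eqref{class}, with $\Phi=\rho|\xi|$, is equivalent to
\begin{equation}\label{dictionary}
\sum_k\Big(\big\|e^{\tau/4}[w]_{k,\rho}\big\|_{L^\infty(0,S)}+\big\|e^{\tau/4}[\p_zw]_{k,\rho}\big\|_{L^2(0,S)}\Big),\qquad S=\log(1+T_\ve).
\end{equation}

The next lemma is the only nonlinear estimate in the paper.

\begin{lemma}\label{product}
If $\rho\ge0$ and $a|_{z=0}=0$, then
\begin{align}
[Q(a,b)]_{k,\rho}&\le C\|\p_za\|_\rho\sum_l2^{\min(k,l)}[b]_{l,\rho},\label{Q1}\\
\|Q(a,b)\|_\rho&\le C\|\p_za\|_\rho\|\nabla b\|_\rho.\label{Q2}
\end{align}
If $a$ is independent of $x$, the same holds with $\|\p_za\|$ in place of $\|\p_za\|_\rho$.
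\end{lemma}

\begin{proof}
For $g\in H$ we have $|\int_0^zg|\le C\|g\|$. Apply this to $\p_z\hat a$ and to $\hat b$, and use $|\xi|\le|\xi-\eta|+|\eta|$. This gives
\[
e^{\rho|\xi|}\|\widehat{Q(a,b)}(\xi)\|\le C(\alpha*\beta)(\xi),\qquad
\alpha=e^{\rho|\xi|}\|\p_z\hat a\|,\quad\beta=|\xi|e^{\rho|\xi|}\|\hat b\| .
\]
If $a$ is independent of $x$, the bound is $C\|\p_za\|\beta(\xi)$ instead, and we are done.

Otherwise write $\alpha_j=2^{jn/2}\|\alpha\|_{L^2(\cC_j)}$, and likewise for other functions of $\xi$. Let $\gamma=(\alpha1_{\cC_j})*(\beta1_{\cC_l})$ and $m=\max(j,l)$. Then $\gamma_k=0$ for $k>m+1$, and we claim that
\[
\gamma_k\le C2^{k-m}\alpha_j\beta_l\qquad\text{for }k\le m+1 .
\]
If $|j-l|\le1$, this follows from $\|\gamma\|_{L^\infty}\le C2^{-mn}\alpha_j\beta_l$, since $n\ge1$. If $|j-l|\ge2$, then $\gamma_k=0$ unless $|k-m|\le1$. Young's inequality, with the lower frequency in $L^1$, then gives $\|\gamma\|_{L^2}\le C2^{-mn/2}\alpha_j\beta_l$, and the claim follows.

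Summing the claim over $k,j,l$ proves \eqref{Q2}. Summing over $j,l$ only proves \eqref{Q1}, because $\beta_l\le2^{l+1}[b]_{l,\rho}$ and $2^{k-m}2^l\le2\cdot2^{\min(k,l)}$.
\end{proof}

\section{Proof of the existence part of Theorem \ref{main}}\label{s3}

Let $P_N$ be the Fourier projection onto $2^{-N}\le|\xi|<2^N$. We solve
\begin{equation}\label{approx}
\p_\tau w+\cL w=e^\tau P_NQ(u^s+w,w),\qquad w=P_Nw,\qquad w(0)=P_Nw_0 .
\end{equation}
By \eqref{Q2} and \eqref{r}, the right side consists of a linear and a bilinear term, bounded in $L^2_xH$ by $C_Ne^\tau(\ve+\|\p_zw\|_{L^2_xH})\|w\|_{L^2_xH}$. Hence \eqref{linear} and the contraction principle give a local solution in $C(L^2_xH)\cap L^2(L^2_xV)$. It continues as long as $\|w\|_{L^2_xH}$ stays bounded.

On its interval of existence, define the radius $\rho=\delta-\lambda\theta$ by
\begin{equation}\label{theta}
\dot\theta=e^{(1+\sigma)\tau}\|\p_zw\|_{\delta-\lambda\theta}+\ve e^{(1-\sigma)\tau},\qquad\theta(0)=0 .
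\end{equation}
The dot denotes $d/d\tau$, and $\lambda$ is fixed below. Since $w=P_Nw$, the right side is Lipschitz in $\theta\ge0$, with a constant that is locally square integrable in $\tau$. So $\theta$ is well defined. We work for the moment on an interval $[0,\tau]$ on which $\rho\ge0$, and abbreviate $[a]_k=[a]_{k,\rho}$.

\step{The splitting}
Define the scalar function $h=P_Nh$ by the linear problem
\begin{equation}\label{h}
\p_\tau h+\cL h=\ve e^\tau\Big(\phi'\int_0^z\dive w\,dz'-\phi\,\be\cdot\nabla h\Big),\qquad h(0)=0 .
\end{equation}
The first term on the right is continuous in time with values in $L^2_xV$. The second is a bounded operator on $P_NL^2_xV$. Thus \eqref{h} has a solution $h\in C(L^2_xV)$. By \eqref{r}, the remainder $f=w-h\be$ satisfies
\begin{equation}\label{f}
\p_\tau f+\cL f=e^\tau\big(P_NQ(r+w,w)-\ve\phi\,\be\cdot\nabla f\big),\qquad f(0)=P_Nw_0 .
\end{equation}
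We have $J(ab)=aJb+a'b$, $J\phi'=0$ and $\dive w=\dive f+\be\cdot\nabla h$. These give the key identity
\begin{equation}\label{key}
J\Big(\phi'\int_0^z\dive w\,dz'-\phi\,\be\cdot\nabla h\Big)=\phi'\dive f-\phi\,\be\cdot\nabla Jh .
\end{equation}

\step{Estimate of one block}
Apply \eqref{energy} to $e^{\rho|\xi|}\hat f$ in $L^2(\cC_k;H)$, and to $e^{\rho|\xi|}\hat h$ in $L^2(\cC_k;V)$, where $V$ has the norm $\|J\cdot\|$. The operator $\phi\,\be\cdot\nabla$ is multiplication by $i\phi\,\be\cdot\xi$, so it does not contribute. By \eqref{f} and \eqref{key},
\begin{align*}
\tfrac12\tfrac d{d\tau}[f]_k^2+\lambda\dot\theta2^k[f]_k^2+[\p_zf]_k^2&\le e^\tau[Q(r+w,w)]_k[f]_k,\\
\tfrac12\tfrac d{d\tau}[Jh]_k^2+\lambda\dot\theta2^k[Jh]_k^2+[Jh]_k^2&\le2\ve e^\tau2^k[f]_k[Jh]_k .
\end{align*}
We add these with different weights. Giving $f$ the larger weight reduces the cost $\ve e^\tau$ of the coupling to $\ve e^{(1-\sigma)\tau}$. Set
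\[
Z_k^2=e^{6\sigma\tau}[f]_k^2+e^{4\sigma\tau}[Jh]_k^2 .
\]
By \eqref{J},
\begin{equation}\label{compare}
[f]_k\le[\p_zf]_k,\qquad[w]_k\le Ce^{-2\sigma\tau}Z_k,\qquad[\p_zw]_k^2\le2[\p_zf]_k^2+4[Jh]_k^2 .
\end{equation}
As $3\sigma<1$, the dissipation absorbs the derivatives of the weights, and leaves at least $\frac{1-3\sigma}4e^{4\sigma\tau}[\p_zw]_k^2$. By \eqref{Q1}, \eqref{r} and \eqref{compare}, the weighted right sides add up to at most
\[
Ce^{(1+\sigma)\tau}\big(\ve e^{-\tau}+\|\p_zw\|_\rho\big)Z_k\sum_l2^{\min(k,l)}Z_l+2\ve e^{(1-\sigma)\tau}2^kZ_k^2 .
\]
Both coefficients are bounded by $C\dot\theta$. Moreover $2^{\min(k,l)}=2^{-|k-l|/2}\,2^{k/2}\,2^{l/2}$. Therefore
\begin{equation}\label{block}
\tfrac d{d\tau}Z_k^2+2\lambda\dot\theta2^kZ_k^2+ce^{4\sigma\tau}[\p_zw]_k^2\le C\dot\theta\sum_l2^{-\frac{|k-l|}2}\big(2^kZ_k^2+2^lZ_l^2\big).
\end{equation}

\step{Summation of the blocks}
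Fix $j\in\Z$. Multiply \eqref{block} by $\mu_k=2^{-|k-j|/4}$ and sum over $k$; only finitely many $Z_k$ are nonzero. Since $\mu_k\le2^{|k-l|/4}\mu_l$, the right side is at most $C_1\dot\theta\sum_k\mu_k2^kZ_k^2$, with $C_1$ independent of $j$, $N$ and $\lambda$. We fix $\lambda=C_1$ and obtain
\[
\frac d{d\tau}\sum_k\mu_kZ_k^2+ce^{4\sigma\tau}[\p_zw]_j^2\le0 .
\]
Integrating, and using $\mu_j=1$ and $Z_k(0)\le[w_0]_{k,\delta}$, we find
\begin{equation}\label{envelope}
\big\|e^{2\sigma\tau'}[w]_j\big\|_{L^\infty(0,\tau)}+\big\|e^{2\sigma\tau'}[\p_zw]_j\big\|_{L^2(0,\tau)}\le c_j:=C\sum_k2^{-\frac{|k-j|}8}[w_0]_{k,\delta}.
\end{equation}
The sequence $(c_j)$ does not depend on $N$, and $\sum_jc_j\le C\ve$. By \eqref{theta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{radius}
\lambda\theta(\tau)\le Ce^{(1-\sigma)\tau}\Big(\sum_jc_j+\ve\Big)\le\tfrac12C_0\,\ve\,e^{(1-\sigma)\tau}.
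\end{equation}
This defines $C_0$. For $\tau\le S=\log(1+T_\ve)$ the right side is at most $\delta/2$, so $\rho$ cannot reach $0$. Hence the solution $w^N$ of \eqref{approx} exists on $[0,S]$. It satisfies \eqref{envelope} and \eqref{radius} there, with a radius $\rho_N=\delta-\lambda\theta_N\ge\delta/2$.

\begin{proof}[Proof of the existence part of Theorem \ref{main}]
The function $w^N$ solves \eqref{ss} up to the error $R^N=e^\tau(P_N-1)Q(u^s+w^N,w^N)$. By \eqref{Q1} with radius $\delta/2$,
\[
\|R^N\|_0\le Ce^S\big(\ve+\|\p_zw^N\|_{\delta/2}\big)\|w^N\|_{\delta/2}\sum_{|k|\ge N}2^ke^{-\delta2^{k-1}},
\]
which tends to $0$ in $L^2(0,S)$. Lemma~\ref{stability} below now shows that $w^N$ converges to a solution $w$ of \eqref{ss} with datum $w_0$. Each block of $w^N$ converges in $C(L^2_xH)\cap L^2(L^2_xV)$, so $w$ satisfies the boundary conditions.

The functions $\dot\theta_N$ are bounded in $L^2(0,S)$, so $\theta_N\to\theta$ uniformly along a subsequence. Put $\rho=\delta-\lambda\theta$. For each $k$, we have $[\p_zw^N]_{k,\rho_N}\to[\p_zw]_{k,\rho}$ in $L^2(0,S)$, and the norms are bounded by the summable sequence $c_k$. Hence \eqref{theta}, \eqref{envelope} and \eqref{radius} pass to the limit. Since $2\sigma\ge\frac14$, \eqref{envelope} bounds \eqref{dictionary} by $C\ve$. This is \eqref{class}.

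It remains to treat the phase \eqref{ZZphase}. We return to the variable $t$ and set, for $\varrho\le\rho(t)$,
\[
G(t,\varrho)=\jt^{\frac14}\big(\|e^\Psi e^{\varrho|D|}\p_yw\|_{\cB}+\|e^\Psi\p_yu^s\|_{L^2_y}\big).
\]
This function is continuous and nondecreasing in $\varrho$, and $G(t,\rho(t))$ is integrable. By \eqref{lower}, $G\ge c\ve$. Carath\'eodory's existence theorem gives a solution on $[0,T_\ve]$ of
\[
\varrho'=-\Lambda\,G\big(t,\min(\varrho,\rho(t))\big),\qquad\varrho(0)=\delta .
\]
We check that $\varrho\le\rho$ when $\Lambda$ is large. For $t\le1$, \eqref{theta} gives $-\rho'\le CG(t,\rho)$. So $(\varrho-\rho)'\le0$ wherever $\varrho>\rho$, and hence $\varrho\le\rho$. For $t\ge1$, \eqref{radius} gives $\varrho\le\delta-c\Lambda\ve t\le\delta-C_0\ve t\le\rho$. Thus $\vartheta=(\delta-\varrho)/\Lambda$ solves \eqref{ZZphase}, and it is the only solution because $G$ is monotone. Since $\varrho\le\rho$, the bound \eqref{class} holds for this phase as well.
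\end{proof}

\section{Proof of the uniqueness part of Theorem \ref{main}}\label{s4}

Differences are measured with no analytic weight, in the norm
\[
\cE_I(W)=\sum_k\Big(\big\|[W]_{k,0}\big\|_{L^\infty(I)}+\big\|[\p_zW]_{k,0}\big\|_{L^2(I)}\Big).
\]

\begin{lemma}\label{stability}
Let $S,\rho_0>0$, and let $(w^N)$ be a sequence of solutions on $[0,S]$ of
\[
\p_\tau w^N+\cL w^N=e^\tau Q(u^s+w^N,w^N)+R^N,\qquad w^N|_{z=0}=0 .
\]
Suppose that $\|w^N\|_{\rho_0}$ is bounded in $L^\infty(0,S)$ and $\|\p_zw^N\|_{\rho_0}$ is bounded in $L^2(0,S)$. Suppose also that $\|w^N(0)-w_0\|_0\to0$, and that $\|R^N\|_0\to0$ in $L^2(0,S)$. Then $w^N$ converges in the norm $\cE_{[0,S]}$ to a solution of \eqref{ss} with datum $w_0$.
\end{lemma}

\begin{proof}
The letter $M$ denotes constants independent of $N$, $N'$ and the parameter $K$ below. The difference $W=w^N-w^{N'}$ satisfies
\[
\p_\tau W+\cL W=F+R^N-R^{N'},\qquad F=e^\tau\big(Q(u^s+w^N,W)+Q(W,w^{N'})\big).
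\]
By analyticity, $\|\nabla w^{N'}\|_0\le M$. Separating $|\xi|\le K$ from $|\xi|>K$, we also get $\|\nabla W\|_0\le CK\|W\|_0+Me^{-\rho_0K/2}$ for every $K>0$. So \eqref{Q2} yields
\begin{equation}\label{F}
\|F\|_0\le b(\tau)\big(K\|W\|_0+e^{-\rho_0K/2}\big)+M\|\p_zW\|_0,\qquad\|b\|_{L^2(0,S)}\le M,
\end{equation}
where $b=M(1+\|\p_zw^N\|_0)$.

Let $I=[\tau_0,\tau_0+\ell]\subset[0,S]$ and $E(\tau)=\cE_{[\tau_0,\tau]}(W)$. Each block of $W$ lies in $L^2(I;L^2_xV)$, and its source lies in $L^2(I;L^2_xH)$. We may therefore apply \eqref{linear} to each block and sum. This shows that $E$ is finite, and that for $\tau\in I$
\[
E(\tau)\le C\kappa+Me^{-\rho_0K/2}+M\ell^{\frac12}E(\tau)+CK\int_{\tau_0}^\tau bE\,d\tau',
\]
where $\kappa=\|W(\tau_0)\|_0+\int_I\|R^N-R^{N'}\|_0\,d\tau'$. Since $\int_Ib\le M\ell^{1/2}$, we can choose $\ell$, independently of $\tau_0,N,N',K$, so that $M\ell^{1/2}\le\frac12$ and $2C\int_Ib\le\rho_0/4$. Gronwall's inequality then gives
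\[
\cE_I(W)\le2e^{\rho_0K/4}\big(C\kappa+Me^{-\rho_0K/2}\big).
\]
Suppose that $\|W(\tau_0)\|_0\to0$ as $N,N'\to\infty$. Letting first $N,N'\to\infty$ and then $K\to\infty$, we obtain $\cE_I(W)\to0$. The supposition holds for $\tau_0=0$, and finitely many such intervals cover $[0,S]$. Hence $(w^N)$ is a Cauchy sequence. By \eqref{F}, the terms $Q(u^s+w^N,w^N)$ converge in $L^1(0,S)$ for the norm $\|\cdot\|_0$ to the corresponding term for the limit, which therefore solves \eqref{ss}.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{main}]
The solution of Section~\ref{s3} satisfies \eqref{uclass} with $\rho_0=\delta/2$, by Minkowski's inequality. Let $w$ and $\wt w$ be two solutions on $[0,T]$ that satisfy \eqref{uclass} and have the same datum. Take the smaller of their two radii as $\rho_0$, and apply Lemma~\ref{stability} to the sequence $w,\wt w,w,\wt w,\dots$, with $R^N=0$ and $S=\log(1+T)$. This sequence converges, so $w=\wt w$.
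\end{proof}

\end{document}
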